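\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{eg}{Example}

\newcommand{\eps}{\epsilon}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\apply}{\mathit{apply}}
\newcommand{\Ask}{\mathit{Ask}}
\newcommand{\Sel}{\mathit{Select}}
\newcommand{\Test}{\mathit{Test}}

\title{A Folk Theorem for Simulation-Based Programs\\ without Shared Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a program game, each player submits a program that receives the other players' programs and chooses an action. Simulation-based programs use their inputs only by running them, and so are insensitive to how an opponent is written. \citet{cooper} obtain a folk theorem for such programs when they share a random sequence. They also show that the folk theorem fails without one, if each player submits a fixed program. We show that it holds in full once players use ordinary mixed strategies. In every finite game, every distribution over outcomes with strictly individually rational payoffs arises in an exact Nash equilibrium in which the players independently randomise over countably many simulation-based programs. This includes correlated distributions, and deviators may read source code freely. We then study the cost. For rational distributions, an $\eta$-equilibrium needs only $O(\log(1/\eta))$ programs per player and $\mathrm{poly}(1/\eta)$ simulations. In contrast, we give a prisoner's dilemma in which every exact cooperative equilibrium of simulation-based programs has infinite support and runs infinitely many distinct simulations in expectation.
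\end{abstract}

\section{Introduction}

Suppose that players delegate their decisions to programs, and that each program is handed the others before it acts. Such \emph{program games} model agents that are transparent to one another, and they allow cooperation in one-shot interactions. Indeed, \citet{tennenholtz} proves a folk theorem for them: all feasible and individually rational payoffs arise in equilibrium. His programs punish any opponent whose code differs from an agreed text, even if the difference has no effect on its behaviour.

A more robust approach is to run the opponent and respond to what it does. This also works for opponents, such as neural networks, whose code is hard to reason about. \citet{oesterheld} shows that a small probability of not simulating suffices to end the resulting recursion. \citet{cooper} develop this idea into the $\eps$Grounded$\pi$Bots for $n$ players, and ask whether simulation can deliver the whole folk theorem. Their answer has two parts. It can, if the programs share a random sequence and can detect each other's use of private randomness. Without shared randomness, there are games in which no profile of simulation-based programs sustains a feasible and strictly individually rational outcome.

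The negative result concerns pure strategies of the program game. In their Appendix~D, \citeauthor{cooper} suggest that players might imitate shared randomness by writing random seeds into their programs. They point out that finite seeds give the simulated repeated game a last round, in which defection goes unpunished, and they leave the matter open. We show that private randomisation over programs removes the impossibility altogether. The basic idea is visible in the prisoner's dilemma.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{$C$} & \multicolumn{1}{c}{$D$}\\ \cline{2-3}
$C$ & $2,2$ & $0,8$\\ \cline{2-3}
$D$ & $8,0$ & $1,1$\\ \cline{2-3}
\end{tabular}
\caption{A prisoner's dilemma with a large temptation to defect.}\label{tab:pd}
\end{table}

\begin{eg}\label{eg:pd}
Consider the game in Table~\ref{tab:pd}. No fixed pair of simulation-based programs sustains $(C,C)$ here (Theorem~\ref{thm:negative}). Now define programs $L^0,L^1,\ldots$ as follows:
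\begin{quote}
$L^k$: run the opponent against each of $L^0,\ldots,L^{k-1}$, and cooperate if and only if it cooperates every time.
\end{quote}
By induction on $k+l$, programs $L^k$ and $L^l$ halt and cooperate with each other. Let each player privately choose $L^k$ with probability $\eps(1-\eps)^k$.

A deviator can read $k$ in its opponent's code. What it cannot tell is whether it is playing $L^k$ for real or is being tested by a higher level. Suppose that it first defects against $L^\tau$. It gains at most $6$ when $k=\tau$, and loses at least $1$ when $k>\tau$. The second event is $(1-\eps)/\eps$ times as likely as the first, so we have an equilibrium for $\eps\le 1/7$.
\end{eg}

The `time step' of the simulated repeated game has moved from the program's random sequence into its code. The deviator is therefore punished on the same occasions on which it defects, which is otherwise the job of shared randomness. Every program is finite, yet there is no last round.

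Three difficulties arise in general games. First, a punishment may require several players, and one who punishes alone may even help the deviator. A deviator can use its private randomness to defect just often enough that some opponents notice and others do not. Second, the punishers must agree on whom to blame. Third, the programs must agree on a time step and a correlated outcome while seeing only each other's actions. A lying program must be unable to bias the outcome or to keep the others listening forever.

\paragraph{Contributions}
We overcome these difficulties with programs that we call \emph{audit bots} (Section~\ref{sec:folk}). An audit bot tests each opponent against freshly drawn equilibrium programs from earlier time steps, and doubles the number of tests with each step into the past. Our main result (Theorem~\ref{thm:folk}) is that lotteries over audit bots attain every feasible and strictly individually rational payoff profile, for any number of players. The equilibrium is exact, and feasibility is with correlation. Thus we obtain all the payoffs in the folk theorem of \citet{cooper}, with neither the shared sequence nor the ability to detect private randomisation.

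We then ask what resources this takes. Truncating the lotteries gives $\eta$-equilibria with logarithmic support and polynomially many simulations (Theorem~\ref{thm:runtime}). In Section~\ref{sec:negative} we show that two features of the exact equilibria cannot be avoided by any simulation-based programs: infinite support, and infinite expected runtime (Theorem~\ref{thm:negative}).

\section{Background and Preliminaries}

\paragraph{Normal-form games}
A game $G$ has $n\ge2$ players, finite action sets $\mathcal A_i$ and utilities $u_i$ on $\mathcal A=\prod_i\mathcal A_i$, extended to distributions by expectation. We assume $|\mathcal A_i|\ge2$, since a player with one action can be ignored. Payoffs $v_{1:n}$ are \emph{feasible (with correlation)} if $v=u(\mu)$ for some $\mu\in\Delta(\mathcal A)$. They are \emph{strictly individually rational} if, for all $i$,
\[
v_i>\min_{\sigma_{-i}\in\prod_{j\ne i}\Delta(\mathcal A_j)}\ \max_{a_i\in\mathcal A_i}u_i(a_i,\sigma_{-i}).
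\]

\paragraph{Program games}
We use the \emph{uncorrelated program game} of \citet{cooper}. Player $i$'s program $p_i$ receives the source code of the other programs $p_{-i}$ and a sequence $r^i=(r^i_0,r^i_1,\ldots)$ of i.i.d.\ $U[0,1]$ variables. The sequences of different players are independent. The program knows its own code, and its action is denoted $\apply(p_i,(p_{-i},r^i))$. The \emph{call tree} of a run consists of the run itself and all $\apply$ calls nested inside it. Like \citeauthor{cooper}, we treat operations on real numbers as exact. We allow the probabilities $\mu(a)$ of the target distribution to appear as constants. These are the same in all of our programs, and they are rational numbers when $\mu$ is rational.

A \emph{lottery} is a distribution over programs with countable support. The players draw their programs independently, and each program then sees the programs actually drawn. A deviation is \emph{admissible} if it and every profile in the support of the others' lotteries almost surely halt against each other. Lotteries whose programs almost surely halt against each other form an \emph{$\eta$-equilibrium} if no admissible deviation gains more than $\eta$. They form an \emph{equilibrium} if this holds with $\eta=0$. Deviations need not be simulation-based.

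\paragraph{Simulationist programs}
Call a set $\mathcal S$ of programs \emph{simulationist} if its members use their input programs only in calls $\apply(p,(p',r'))$. Here $p$ must be an input program or the caller, and each entry of the list $p'$ must be an input program or a member of $\mathcal S$. The inputs are otherwise opaque: a run depends on them only through the actions that these calls return. A program is simulationist if it belongs to such a set.

This is the definition of \citet{cooper}, with one point made explicit. They describe their definition as inductive, although their own bots pass themselves as arguments. We allow members of $\mathcal S$ to pass one another as arguments, also in a cycle. Our two-player programs do not need cycles, but those for $n\ge3$ do. Our negative result applies to the whole class, and so this freedom does not give a folk theorem for fixed programs.

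We also adopt their condition against using non-termination as a threat. A profile halts \emph{output independently} if it halts almost surely, and still does so when any one $p_i$ is replaced by a program that halts almost surely on every list of programs on which $p_i$ does. Lotteries halt output independently if every profile in their support does.

\section{A Folk Theorem without Shared Randomness}\label{sec:folk}

\begin{thm}\label{thm:folk}
Let $\mu\in\Delta(\mathcal A)$ have strictly individually rational payoffs. Then the uncorrelated program game of $G$ has an equilibrium with outcome distribution exactly $\mu$, in which the players use lotteries over simulationist programs that halt output independently.
\end{thm}
\begin{proof}See Appendix~\ref{pf:folk}.\end{proof}

Conversely, equilibrium payoffs must be feasible. Under output independent halting, a player can also secure her maximin value with a program that ignores its opponents. For two players this is the minimax value, so the theorem then identifies all equilibrium payoffs apart from those on the boundary of individual rationality.

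\begin{eg}
In the three-player pirates game of \citet{cooper}, mutual cooperation pays $10$ to each player, and any two players can hold the third to $9$ by both hiring a lawyer. This is their example of an outcome that no profile of simulationist programs sustains. By Theorem~\ref{thm:folk}, lotteries over simulationist programs sustain it exactly.
\end{eg}

For the rest of this section, rescale the utilities to lie in $[0,1]$ and put $v=u(\mu)$. Choose a rational $\gamma\in(0,1/3]$ and rational punishment strategies $\sigma^i_j\in\Delta(\mathcal A_j)$, for $j\ne i$, such that
\begin{equation}\label{eq:punish}
\max_{a_i}u_i(a_i,\sigma^i_{-i})\le v_i-3\gamma\qquad\text{for all }i.
\end{equation}
We call $k$ \emph{geometric with parameter $\eps$} if it takes each value $s\ge0$ with probability $\eps(1-\eps)^s$.

\paragraph{Two players and a pure outcome}
In this case the programs of Example~\ref{eg:pd} suffice. Let $\mu$ be concentrated on $c$, and let $\{i,j\}=\{1,2\}$. The \emph{level bot} $L_j^k$ runs its opponent against $L_j^s$ for each $s<k$, on independent sequences. It plays $c_j$ if all these runs return $c_i$, and plays $\sigma^i_j$ otherwise.

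\begin{prop}\label{prop:level}
If each player $j$ draws her level $k$ geometrically with a parameter $\eps_j\in(0,\gamma]$, the level bots form an equilibrium with outcome $c$.
\end{prop}
\begin{proof}See Appendix~\ref{pf:level}.\end{proof}

The players need agree on nothing but $c$. Each can choose her own parameter and write her own code, as long as her bots build the same lower levels that she might have submitted. In the prisoner's dilemma, level bots also cooperate with the $\eps$GroundedFairBot of \citet{oesterheld}, by induction on the level.

\paragraph{Selecting an outcome}
To correlate their actions, our programs use a jointly controlled lottery \citep{aumann}. We need one that is exact for every real $\mu$, although each player contributes only a finite string, fixed in advance.

\begin{lemma}\label{lem:select}
There are a distribution $\nu$ on eventually zero binary sequences, and a procedure $\Sel(z^1,\ldots,z^n)$ that reads binary sequences one bit at a time and returns an element of $\mathcal A$, such that:
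\begin{enumerate}
\item[(a)] $\Sel$ halts whenever at least one argument is in the support of $\nu$.
\item[(b)] For every $i$ and every sequence $z^i$, if the other arguments are independent draws from $\nu$, then the output has distribution $\mu$.
\end{enumerate}
If $\mu$ is rational, $\nu$ has finite support and $\Sel$ reads a bounded number of bits.
\end{lemma}
\begin{proof}See Appendix~\ref{pf:select}.\end{proof}

\paragraph{Our algorithm}
Set
\[
\eps=\frac{\gamma}{8n},\qquad \rho=\frac{\gamma}{n},\qquad M=\left\lceil\frac{n^2}{\gamma}\right\rceil.
\]
Each player privately draws a \emph{type} $(k,z)$. The \emph{counter} $k$ is geometric with parameter $\eps$, and $z\sim\nu$ is independent of it. Player $j$ submits the audit bot $P_j^{k,z}$ of Algorithm~\ref{alg:bot}. All audit bots share one template, in which $j$, $k$ and $z$ are constants, so any of them can write down the code of any other.

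A bot reveals its type through its actions against dummy opponents. Its \emph{announcement} is the sequence of bits given by
\[
B_0=1,\qquad B_{2h+1}=\mathbf 1\{h<k\},\qquad B_{2h+2}=z_h\qquad(h\ge0).
\]
Fix distinct actions $d_l,e_l\in\mathcal A_l$, and let $X_l$ be the program that always returns $d_l$. Let $J_h=(\rho2^{-h-1},\rho2^{-h}]$. The subroutine $\Ask(p_l,h)$ runs $p_l$ against $X_{-l}$, on a random sequence whose first entry has been rescaled to lie in $J_h$. It returns $0$ if the output is $d_l$, and $1$ otherwise. To \emph{read the string} of $p_l$ is to ask for bits $2,4,6,\ldots$ as $\Sel$ needs them. To \emph{read the counter} of $p_l$ is to ask for bits $1,3,5,\ldots$ and count the ones before the first zero.

A bot uses $r_0$ only in line~\ref{l:announce}. It splits the rest of its sequence into countably many independent sequences, and reserves one for each call or random choice that it might make.

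\begin{algorithm}[tb]
\caption{Audit bot $P_j^{k,z}$, on input programs $p_{-j}$ and sequence $r$}\label{alg:bot}
\begin{algorithmic}[1]
\IF{$r_0\in J_h$ for some $h$, and $\Ask(p_l,0)=0$ for all $l\ne j$}\label{l:announce}
\RETURN $d_j$ if $B_h=0$, and $e_j$ if $B_h=1$\label{l:bit}
\ENDIF
\STATE $a\leftarrow\Sel$, applied to $z$ in position $j$ and the strings read from $p_{-j}$\label{l:select}
\FOR{each suspect $i\ne j$}
\STATE $k_j\leftarrow k$; for each $l\notin\{i,j\}$ read the counter $k_l$ of $p_l$, giving up if it exceeds $M(k+1)$\label{l:read}
\IF{no reading for this suspect was given up}
\STATE $t\leftarrow\sum_{l\ne i}k_l$
\STATE for each $s=0,\ldots,t-1$, run $\Test(p_i,s)$ independently $2^{t-s}$ times\label{l:tests}
\IF{any of these tests fails}
\RETURN a sample from $\sigma^i_j$\label{l:punish}
\ENDIF
\ENDIF
\ENDFOR
\RETURN $a_j$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[tb]
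\caption{$\Test(p_i,s)$}\label{alg:test}
\begin{algorithmic}[1]
\STATE Draw types $(k'_l,z'^{\,l})_{l\ne i}$ from the players' lotteries, conditional on $\sum_{l\ne i}k'_l=s$
\STATE $b\leftarrow$ the action of $p_i$ against the audit bots of these types, on a fresh sequence
\FOR{each $l\ne i$}
\STATE $a^l\leftarrow\Sel$, applied to $z'^{\,-i}$ and a fresh reading of the string of $p_i$
\ENDFOR
\STATE Fail if the $a^l$ are not all equal, or if $b$ differs from their $i$th component
\STATE If $n=2$, also fail if $\Ask(p_i,0)=0$; pass if no failure has occurred
\end{algorithmic}
\end{algorithm}

The design has four main features:
\begin{itemize}
\item The time step for suspect $i$ is the sum of the \emph{other} players' counters. The suspect cannot influence it, and the other bots can learn it.
\item A test (Algorithm~\ref{alg:test}) reproduces what the suspect would face in the real game at time step $s$, including the source code of its opponents. So it has no way to recognise a test.
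\item The suspect is tested only against fresh audit bots. An honest suspect never meets the deviator in a test, and so cannot be blamed for punishing it.
\item The number of tests of each past time step doubles whenever $t$ increases by one. This will coordinate the punishers.
\end{itemize}

\paragraph{Halting results}
Call a program for player $i$ \emph{well behaved} if it halts almost surely on $X_{-i}$ and on every list of audit bots for the other players.

\begin{lemma}\label{lem:halt}
\begin{enumerate}
\item[(a)] An audit bot halts almost surely on every list of well behaved programs.
\item[(b)] Audit bots are well behaved. In any profile of audit bots, the outcome is almost surely $\Sel(z^1,\ldots,z^n)$, and each bot almost surely passes every test.
\end{enumerate}
Consequently, audit bots halt output independently.
\end{lemma}
\begin{proof}See Appendix~\ref{pf:halt}.\end{proof}

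The reason is that a test lowers the sum of all the counters. The cap in line~\ref{l:read} protects a bot against an opponent that announces an infinite counter.

\paragraph{Why deviating does not pay}
Let $f_s$ be the probability that a deviator fails a test at time step $s$. At time step $t$, each punisher expects to see
\begin{equation}\label{eq:score}
W_t=\sum_{s<t}2^{t-s}f_s
\end{equation}
failures. Each punisher runs its own tests, so the punishers may disagree when $W_t$ is close to $1$. But $W_{t+1}\ge2W_t$. However the deviator randomises, it is almost never caught well before some time $t^*$, and almost always caught by everyone well after $t^*$. Its gains, including those from disagreement, are confined to a window of essentially constant length around $t^*$. The punishment lasts for about $1/\eps$ steps, which outweighs them. The cap in line~\ref{l:read} prevents punishment with probability at most $\gamma$ at each time step.

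When $\mu$ is concentrated on one profile $c$ and $n\ge3$, an opponent need not know about announcements at all. Any well behaved program that almost surely plays $c_i$ against all audit bots passes every test, and is met with $c_{-i}$. Deterrence asks for more: it relies on tests being drawn from the same distribution over source code as the real programs.

\paragraph{Runtime and approximate equilibria}
We measure runtime by the size of the call tree.

\begin{thm}\label{thm:runtime}
Fix $G$ and a rational $\mu$ as in Theorem~\ref{thm:folk}.
\begin{enumerate}
\item[(a)] In the equilibrium above, there is $\alpha>0$ such that the call tree of a program has more than $y$ nodes with probability $O(y^{-\alpha})$.
\item[(b)] For every $\eta\in(0,1/2]$ there is an $\eta$-equilibrium with outcome distribution exactly $\mu$, in which each player randomises over $O(\log(1/\eta))$ audit bots and every call tree on the path of play has at most $\eta^{-O(1)}$ nodes.
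\end{enumerate}
The implied constants depend on $G$ and $\mu$.
\end{thm}
\begin{proof}See Appendix~\ref{pf:runtime}.\end{proof}

\section{Negative Results}\label{sec:negative}

The correlated bots of \citet{cooper} have finite expected runtime with memoization. One might hope for the same here, or for exact equilibria with finite support. Neither is possible in general. Let $Y_j$ be the number of \emph{distinct} calls in the call tree of player $j$'s program, so that repeated calls are free. It is random through both the lotteries and the sequence $r^j$.

\begin{thm}\label{thm:negative}
In the game of Table~\ref{tab:pd}, consider any lotteries over simulationist programs that halt output independently and form an $\eta$-equilibrium with outcome $(C,C)$.
\begin{enumerate}
\item[(a)] For each player $j$ and every integer $y\ge1$,
\[
\prob{Y_j>y}\ge\frac{3}{25y}-\frac{\eta}{5}.
\]
In particular, $\E{Y_j}=\infty$ if $\eta=0$.
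\item[(b)] If $\eta=0$, at least one lottery has infinite support.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix~\ref{pf:negative}.\end{proof}

So the power-law tail in Theorem~\ref{thm:runtime}(a) is optimal up to its exponent. So is the polynomial bound in Theorem~\ref{thm:runtime}(b), since an $\eta$-equilibrium must sometimes make $\Omega(1/\eta)$ distinct calls.

The idea is to mark a sparse random set of sequences. A deviator runs its equilibrium program, and defects if a marked sequence appears anywhere in the call tree. Its opponent can notice only if its own call tree contains a mark. In this game, if the two events rarely coincide, one of the players gains by deviating in this way. To make them coincide, the programs must sometimes run enough simulations to find a mark, however sparse the marks are.

\section{Related Work}

The closest work is that of \citet{cooper}, whose model we use. The view of nested simulations as a repeated game with a geometric time step is due to \citet{oesterheld} and to them, as is the suggestion of randomising over programs. The deviation in Theorem~\ref{thm:negative} adapts their argument of defecting when one's own simulation tree is deep. Other folk theorems for simulation rely on a shared device: correlated termination in \citet{digiovanni}, and a joint simulator in \citet{kovarikrec}. \citet{kovarikmix} study a player who randomises over randomising agents, one of which the opponent can then simulate at a cost. Simulation there is not mutual.

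\citet{kalai} and \citet{fortnow} obtain correlated payoffs with devices or programs that are recognised by their descriptions. \citeauthor{kalai} use independent randomisation over devices to run a jointly controlled lottery, as we do. Such lotteries go back to Aumann, Maschler and Stearns \citep[see][]{aumann}, and \citet{solan} study a version with biased coins. Proof-based programs \citep{barasz,critch,duclaux} offer a different route to robustness. The idea of judging an opponent by its play against a third program already appears in \citet{barasz}. Finally, our time step acts as a common random threshold that makes independent statistical tests agree. Random thresholds serve the same purpose in reproducible learning \citep{impagliazzo}.

\section{Conclusion}

Simulation-based programs attain the full folk theorem without shared randomness, provided that players randomise privately over which program to submit. The key step is to put the time step into a program's code, and to test opponents against the programs that might have been submitted instead. Exact equilibrium can require infinite support and infinite expected runtime, whereas approximate equilibrium requires only logarithmic support and polynomially many simulations.

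Some questions remain for three or more players. We do not know whether cyclic references among the programs can be avoided, or whether any payoffs between the maximin and minimax values are attainable. For any number of players, it would be useful to know which outcomes can be sustained exactly with finite expected runtime.

\appendix
\section{Proofs for Section~\ref{sec:folk}}

\subsection{Proof of Proposition~\ref{prop:level}}\label{pf:level}

By induction on $k_1+k_2$, the bots $L_1^{k_1}$ and $L_2^{k_2}$ halt against each other and play $c$.

Let $q$ be an admissible deviation for player $i$. Let $b_0,b_1,\ldots$ be independent, with $b_s$ distributed as the action of $q$ against $L_j^s$. Given player $j$'s level $k$, the real action of $q$ and the results of $j$'s simulations are jointly distributed as $(b_k;b_0,\ldots,b_{k-1})$. Condition on the $b_s$, and let $\tau$ be the first $s$ with $b_s\ne c_i$. If there is none, the gain is $0$. Otherwise the expected gain is $0$ when $k<\tau$, at most $1$ when $k=\tau$, and at most $-3\gamma$ when $k>\tau$. In total it is at most
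\[
(1-\eps_j)^\tau\big(\eps_j-3\gamma(1-\eps_j)\big)\le0,
\]
since $\eps_j\le\gamma\le1/3$. \qed

\subsection{Proof of Lemma~\ref{lem:select}}\label{pf:select}

Suppose first that $\mu$ is rational, with common denominator $N$. Let $\nu$ be uniform on the binary encodings, of length $\lceil\log_2N\rceil$, of $0,\ldots,N-1$. The procedure reads that many bits of each argument, adds the resulting integers modulo $N$, and maps exactly $N\mu(a)$ residues to each $a$. The sum is uniform if the arguments other than $z^i$ are drawn from $\nu$.

For general $\mu$, we first construct a coin with any given probability $\theta_0\in(0,1)$ of heads. The procedure works in rounds $t=0,1,\ldots$, with a current probability $\theta_t$ of heads. If $\theta_t\in\{0,1\}$, it returns the certain side. Otherwise let $y_t=\min\{\theta_t,1-\theta_t\}$, and call the side with this probability \emph{unlikely}, taking heads in a tie. Define $x_t$ and $y_t'$ by
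\[
(1-x_t)^{n-1}=1-y_t,\qquad y'_t=\frac{(n-1)x_t}{1-x_t}.
\]
The procedure reads bit $t$ of every argument:
\begin{itemize}
\item If at least two bits are $1$, it returns the unlikely side.
\item If exactly one bit is $1$, it returns the other side.
\item If none is $1$, it continues, with $\theta_{t+1}$ chosen to give this round's unlikely side probability $y_t'$.
\end{itemize}
Among $n-1$ independent bits of bias $x_t$, at least one is $1$ with probability $y_t$, and exactly one is $1$ with probability $(1-y_t)y_t'$. It follows that
\begin{equation}\label{eq:y}
y_t\le(n-1)x_t\le y_t'\le\frac{y_t}{1-y_t}\le1,
\end{equation}
so $\theta_{t+1}$ is well defined. Note that the sequence $(\theta_t)$ does not depend on the arguments.

To draw a string, toss independent coins of biases $x_0,x_1,\ldots$, put a $1$ at the first success, and put zeros elsewhere. If $(\theta_t)$ reaches $\{0,1\}$ before a success, use the zero string. If $(\theta_t)$ never reaches $\{0,1\}$, we claim that a success occurs almost surely. Indeed, if $y_t\to0$, then eventually $y_t<1/3$, and \eqref{eq:y} gives $y_{t+1}=y_t'\ge y_t>0$, which is impossible. So $y_t\not\to0$, and $\sum_tx_t=\infty$ by \eqref{eq:y}. Thus any string in the support forces the procedure to halt, which is (a).

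For (b), fix $z^i$. Given that round $t$ is reached, the other $n-1$ bits are independent with bias $x_t$. If $z^i_t=1$, the procedure stops, and returns the unlikely side with probability $y_t$. If $z^i_t=0$, it returns the unlikely side with probability $y_t-(1-y_t)y_t'$. With probability $1-y_t$ it instead continues and assigns that side probability $y_t'$. These contributions again total $y_t$. So the process that equals $\theta_t$ until the procedure stops, and the indicator of heads afterwards, is a bounded martingale. The procedure stops almost surely, and hence heads has probability $\theta_0$.

Finally, list the support of $\mu$ as $a^{(1)},\ldots,a^{(R)}$. For each $h<R$, use a coin with probability $\mu(a^{(h)})/\sum_{h'\ge h}\mu(a^{(h')})$ of heads. Return $a^{(h)}$ for the first coin that shows heads, and $a^{(R)}$ if none does. Let $\nu$ interleave independent strings for these coins. For fixed $z^i$ the coins are independent, so the output has distribution $\mu$. \qed

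\subsection{Proof of Lemma~\ref{lem:halt}}\label{pf:halt}

(a) Each call that an audit bot might make directly runs an input program against the dummies or against audit bots. Its sequence is independent of that list of opponents, and is uniform or uniform conditional on an event of positive probability. There are countably many potential calls and lists. So if the inputs are well behaved, almost surely all these calls halt.

Only finitely many of them are made. Every use of $\Sel$ has an argument in the support of $\nu$, the readings of counters are capped, and each suspect receives finitely many tests. Drawing the types for a test takes finite time almost surely: the counters are uniform over the finitely many ways of summing to $s$, and the strings come from a countable distribution.

(b) The dummies are well behaved, so by (a) an audit bot halts almost surely on them. Moreover $\Ask(X_l,0)=0$. Hence $\Ask(P_j^{k,z},h)$ makes the bot return in line~\ref{l:bit}, and yields the true bit $B_h$.

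Now consider a profile of audit bots. We show by induction on $K=\sum_lk_l$ that each bot almost surely halts and outputs its component of $\Sel(z^1,\ldots,z^n)$. No bot returns in line~\ref{l:bit}, since its opponents answer $B_0=1$. All strings and counters are read correctly, unless a reading is given up. A test of suspect $i$ at time step $s<t=\sum_{l\ne i}k_l$ runs bot $i$ in a profile whose counters sum to $k_i+s<K$. By induction, this run halts and returns the $i$th component of $\Sel$ for that profile. All the $a^l$ in the test equal this value of $\Sel$, and $\Ask(p_i,0)=1$, so the test passes. Thus the bot returns its component of the profile computed in line~\ref{l:select}. This completes the induction. The same reasoning now shows that an audit bot passes $\Test(\cdot,s)$ for every $s$.

For the last claim, suppose that a program halts almost surely on every list on which some audit bot does. By (b), it is well behaved. So it halts against audit bots, and by (a) they halt against it. \qed

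\subsection{Proof of Theorem~\ref{thm:folk}}\label{pf:folk}

The audit bots and the dummies together form a simulationist set, and the audit bots halt output independently by Lemma~\ref{lem:halt}. By Lemmas~\ref{lem:select}(b) and \ref{lem:halt}(b), the outcome distribution is $\mu$ even conditional on any one player's type. So every program in player $i$'s lottery earns $v_i$. It remains to show that no program $q$ for player $i$ earns more.

For the analysis, let $q$ return $d_i$ wherever it would fail to halt. This does not affect the payoff of an admissible deviation, and it makes the following argument valid for every $q$. By Lemma~\ref{lem:halt}(b), the other bots can punish only suspect $i$, whatever counter $q$ announces.

Let $T=\sum_{l\ne i}k_l$ and $g_t=\E{u_i\mid T=t}-v_i$. Let $f_s$ be the probability that $\Test(q,s)$ fails, and define $W_t$ by \eqref{eq:score}. We must show that $\sum_t\prob{T=t}g_t\le0$.

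\paragraph{The real game}
Let $b$ be the action of $q$ in the real game. Each bot $j\ne i$ reserves a separate part of its sequence for each operation. We can therefore define the following whether or not the bot reaches the relevant line:
\begin{itemize}
\item $a^j$, the profile that it computes in line~\ref{l:select};
\item $C_j$, the event that one of the tests of $q$ in line~\ref{l:tests}, with $t=T$, fails;
\item $\xi_j$, its sample from $\sigma^i_j$ in line~\ref{l:punish};
\item if $n=2$, the answer that it receives to $\Ask(q,0)$ in line~\ref{l:announce}.
\end{itemize}
Let $F$ be the event that the $a^j$ are not all equal, or that $b$ differs from their $i$th component, or that $n=2$ and the answer in line~\ref{l:announce} is $0$. Conditional on $T=t$, we have three facts.
\begin{enumerate}
\item[(i)] $F$ has probability $f_t$. This is because the types, the readings of $q$ and the action $b$ have exactly the joint distribution that they have in $\Test(q,t)$.
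\item[(ii)] Each $a^j$ has distribution $\mu$. The string that $j$ reads from $q$ comes from runs against the dummies, so it is independent of the bots' types. Their strings are also independent of $T$. So Lemma~\ref{lem:select}(b) applies.
\item[(iii)] $C_j$ has probability $1-\prod_{s<t}(1-f_s)^{2^{t-s}}$, which lies between $1-e^{-W_t}$ and $W_t$.
\end{enumerate}

\paragraph{Two bounds on the gain}
Suppose that neither $F$ nor any $C_j$ occurs. Then no bot returns in line~\ref{l:bit}. For $n\ge3$ this is because another audit bot answers $1$, and for $n=2$ it follows from the definition of $F$. Nor does any bot punish. So the outcome is the common value of the $a^j$. Utilities lie in $[0,1]$, so (i)--(iii) give
\begin{equation}\label{eq:early}
g_t\le f_t+(n-1)W_t.
\end{equation}

For the second bound, we estimate the probability that some bot gives up a reading for suspect $i$. This cannot happen if $n=2$, so let $n\ge3$. Given $T=t$, the counters $k_{-i}$ are uniform over the nonnegative integer vectors with sum $t$. Hence for each $j\ne i$ and each $x\ge0$,
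\[
\prob{k_j=x\mid T=t}\le\binom{t+n-3}{n-3}\Big/\binom{t+n-2}{n-2}=\frac{n-2}{t+n-2}.
\]
If bot $j$ gives up, then $M(k_j+1)<t$, which leaves at most $t/M$ values of $k_j$. The probability that some bot gives up is therefore at most $(n-1)(n-2)/M\le\gamma$.

The probability that some bot has $r_0\le\rho$ is at most $n\rho=\gamma$. If neither of these events occurs and all the $C_j$ do, then the outcome is $(b,\xi_{-i})$. The $\xi_j$ are independent of each other and of $(b,T)$. So \eqref{eq:punish} gives $\E{u_i(b,\xi_{-i})\mid T=t}\le v_i-3\gamma$. Together with (iii), this yields
\begin{equation}\label{eq:late}
g_t\le-\gamma+ne^{-W_t}.
\end{equation}

\paragraph{Summing over time}
If every $f_s$ is zero, then \eqref{eq:early} completes the proof. Otherwise, since $W_0=0$ and $W_{t+1}=2W_t+2f_t$, there is a first time $t^*\ge1$ with $W_{t^*}\ge1$.

For $t<t^*$ we have $W_t\le2^{t-t^*+1}W_{t^*-1}<2^{t-t^*+1}$. We also have $f_t\le2^{t-t^*+1}$. This is trivial for $t=t^*-1$, and follows from $f_t\le W_{t+1}/2$ for smaller $t$. For $t\ge t^*$ we have $W_t\ge2^{t-t^*}$, and so $e^{-W_t}\le2^{-(t-t^*)}$. Thus \eqref{eq:early} and \eqref{eq:late} give
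\[
g_{t^*-d}\le2n\,2^{-d}\quad(1\le d\le t^*),\qquad g_{t^*+d}\le-\gamma+n\,2^{-d}\quad(d\ge0).
\]

Conditioning on all but one of the counters shows that $\prob{T=t}\le\eps\,\prob{T\ge t}$ for all $t$. In particular $\prob{T\ge t+1}\ge(1-\eps)\prob{T\ge t}$. Put $Q=\prob{T\ge t^*}>0$. Since $\eps\le1/4$,
\[
\prob{T=t^*-d}\le\eps(4/3)^dQ,\qquad\prob{T=t^*+d}\le\eps Q.
\]
Therefore
\[
\sum_t\prob{T=t}g_t\le2n\eps Q\sum_{d\ge1}(2/3)^d+n\eps Q\sum_{d\ge0}2^{-d}-\gamma Q=(6n\eps-\gamma)Q<0,
\]
as $\eps=\gamma/(8n)$. \qed

\subsection{Proof of Theorem~\ref{thm:runtime}}\label{pf:runtime}

Let $N_K$ be the least almost sure bound on the size of a call tree in profiles of audit bots whose counters sum to at most $K$. Each $\Ask$ to an audit bot contributes $n$ nodes, and $\Sel$ reads a bounded number of bits. So there is a constant $\kappa$ such that the nodes outside tests number at most $\kappa(K+1)$, and a test at time step $s=t-d$ contributes at most $\kappa+N_{K-d}$. Hence
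\[
N_K\le\kappa(K+1)+(n-1)\sum_{d=1}^K2^d(\kappa+N_{K-d})\le2n\kappa\,2^K+(n-1)\sum_{d=1}^K2^dN_{K-d}.
\]
Since $(n-1)\sum_{d\ge1}(2n)^{-d}<1/2$, induction gives $N_K\le4n\kappa(4n)^K$.

(a) The counters sum to at least $x$ with probability at most $n(1-\eps)^{x/n}$. Combining this with the bound on $N_K$ gives the claim.

(b) Let $K_0=O(\log(1/\eta))$ be the least positive integer with $n(1-\eps)^{K_0}\le\eta$. Condition each player's lottery on $k<K_0$, and leave the programs unchanged. Since $\nu$ has finite support, each lottery now has $O(K_0)$ programs. The call trees have at most $N_{nK_0}=\eta^{-O(1)}$ nodes. The strings are independent of the counters, so the outcome distribution is still $\mu$.

The joint distribution of the programs of players $-i$ has moved by at most $\eta$ in total variation. The proof of Theorem~\ref{thm:folk} bounds the payoff of every $q$ by $v_i$ under the original lotteries, with non-halting runs of $q$ replaced by $d_i$. So no admissible deviation now earns more than $v_i+\eta$. Undoing the rescaling of utilities changes only the constants. \qed

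\section{Proof for Section~\ref{sec:negative}}\label{pf:negative}

We prove Theorem~\ref{thm:negative}. Draw $(p_1,p_2)$ from the lotteries, and let $S_j\subseteq[0,1]$ be the set of first entries of the sequences in the call tree of $p_j$. This set is almost surely finite, contains $r^j_0$, and has $|S_j|\le Y_j$. Given $(p_1,p_2)$, the sets $S_1$ and $S_2$ are independent.

\paragraph{The deviation}
Let $H$ be a finite union of dyadic intervals. Call a node of a call tree \emph{marked} if the first entry of its sequence lies in $H$. For $p_1$ in player $1$'s lottery, define a program $q$ as follows. It runs $p_1$ on its own input, watching all the nested calls. When that run ends, it returns $D$ if the run or any of these calls was marked, and the action of $p_1$ otherwise. Then $q$ halts exactly when $p_1$ does. By output independent halting, it is an admissible deviation.

Consider any call among simulationist programs whose tree is finite and has no marked node. Replace any of the occurrences of $p_1$ in that call, as the program run or as an argument, by $q$. We claim that the call returns the same action, and uses only sequences from the original tree. We use induction on the height of the tree.

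If the program run is not replaced, its inputs are opaque to it. Its first call is thus the same as before, up to replacement, and by induction returns the same action. The same then holds for each later call in turn, and so for its output. If the program run is replaced by $q$, then $q$ runs $p_1$, to which the previous case applies. So $q$ sees no marked call and returns the same action. This proves the claim.

Let $E_j$ be the event $S_j\cap H\ne\emptyset$. When player $1$ deviates to $q$, she plays $D$ on $E_1$ and $C$ otherwise. By the claim, player $2$ plays $C$ outside $E_2$. Player $1$'s gain is therefore $6$ on $E_1\setminus E_2$, at least $-2$ on $E_2\setminus E_1$, at least $-1$ on $E_1\cap E_2$, and $0$ elsewhere. Averaging the equilibrium condition over $p_1$ gives
\[
6\prob{E_1}-2\prob{E_2}-5\prob{E_1\cap E_2}\le\eta.
\]
Adding the corresponding inequality for player $2$ and halving, we obtain
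\begin{equation}\label{eq:marks}
2\prob{E_1}+2\prob{E_2}\le5\prob{E_1\cap E_2}+\eta.
\end{equation}
By averaging, this also holds for a random $H$ that is independent of the programs and sequences.

\paragraph{Choosing the marks}
Fix an integer $y\ge1$ and $\delta>0$, and put $\lambda=1/(5y)$. The two programs may both use certain fixed sequences, and we must avoid marking those. The set $\Omega=\{x:\prob{x\in S_1}>0\}$ is countable, because $S_1$ is almost surely finite. The lotteries have countable support, so conditional independence gives $S_1\cap S_2\subseteq\Omega$ almost surely. Choose a finite $\Omega_0\subseteq\Omega$ with $\prob{S_1\cap S_2\not\subseteq\Omega_0}<\delta$.

Partition $[0,1]$ into $2^L$ dyadic intervals of equal length, and call an interval \emph{free} if it misses $\Omega_0$. Distinct points lie in distinct intervals once $L$ is large. So we can choose $L$ such that:
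\begin{itemize}
\item the free intervals have total length at least $1-\delta$; and
\item with probability at least $1-2\delta$, no free interval meets both $S_1$ and $S_2$.
\end{itemize}
Let $H$ contain each free interval independently with probability $\lambda$. Since $r^j_0\in S_j$ is uniform, $\prob{E_j}\ge\lambda(1-\delta)$.

Condition on $S_1$ and $S_2$. If no free interval meets both and $|S_2|\le y$, then $E_2$ is independent of $E_1$ and has probability at most $\lambda y=1/5$. Hence
\[
\prob{E_1\cap E_2}\le2\delta+\prob{E_1\cap\{|S_2|>y\}}+\tfrac15\prob{E_1}.
\]
Substituting this into \eqref{eq:marks},
\begin{equation}\label{eq:final}
\prob{E_1}+2\prob{E_2}\le5\prob{E_1\cap\{|S_2|>y\}}+\eta+10\delta.
\end{equation}

\paragraph{Part (a)}
From \eqref{eq:final} we get $3\lambda(1-\delta)\le5\prob{Y_2>y}+\eta+10\delta$. Letting $\delta\to0$ gives the bound for player $2$, and the argument for player $1$ is symmetric. If $\eta=0$, then $\E{Y_j}\ge\sum_{y\ge1}3/(25y)=\infty$.

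\paragraph{Part (b)}
Suppose that $\eta=0$ and both supports are finite. Then we can choose $y$ such that $\prob{|S_2|>y\mid p_1,p_2}\le1/5$ for every pair in the support. Given the pair, $E_1$ is independent of $S_2$. So $5\prob{E_1\cap\{|S_2|>y\}}\le\prob{E_1}$, and \eqref{eq:final} gives $2\lambda(1-\delta)\le10\delta$. This is false for small $\delta$. \qed

\end{document}
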